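\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{state}{Theorem}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\l{\lambda}
\def\L{\Lambda}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathcal R}
\def\A{\mathcal A}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\bb{\mathfrak b}
\def\lev{\mathfrak l}
\def\z{\mathfrak z}
\def\W{\mathring W}
\def\RR{\mathring R}
\def\Q{\mathring Q}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}

\begin{document}
\title[Macdonald polynomials and level one modules]
{Nonsymmetric Macdonald polynomials and level one modules in all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Sanderson and Ion, which identifies specialized nonsymmetric Macdonald polynomials with Demazure characters, excludes the untwisted non-simply-laced affine algebras. We prove that there too each polynomial is the character of the module generated over the Borel subalgebra by one extremal vector of level one, provided that the vector is taken in a representation of the unfolded simply laced algebra. We also expand the polynomials in Demazure characters, for all weights, and determine exactly when the original identity holds.
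\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be an affine Kac--Moody algebra with Borel subalgebra $\bb$, and let $P$ be the weight lattice of the underlying simple Lie algebra $\mathring\g$. Two families of Laurent polynomials are indexed by $P$. The first consists of the nonsymmetric Macdonald polynomials $E_\l(q,t)$ \cite{C,M}. The second consists of the characters of the level one Demazure modules $D_\l$. Here $D_\l$ is generated over $\bb$ by an extremal vector of weight $\l+\L_0$ in an irreducible integrable highest weight module. Y.~Sanderson \cite{S} in type $A$, and B.~Ion \cite{I} for all twisted and all simply laced algebras, proved that
\begin{equation}\label{ion}
E_\l(q,\infty)=\chi(D_\l).
\end{equation}
We keep the conventions of \cite{I}: in characters $e^{\L_0}$ is dropped and $q=e^{-\d}$. Many later papers write $E_\l(q^{-1},0)$ for this specialization.

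The types $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$ were left open in \cite{I}, and for them \eqref{ion} is false in general (see \cite{FL,GILL}). Two kinds of substitutes are known.
\begin{enumerate}
\item For anti-dominant $\l$, the polynomial $E_\l(q,\infty)$ is the character of a local Weyl module \cite{CI}. K.~Naoi \cite{N} proved that this module has a filtration by level one Demazure modules.
\item For arbitrary $\l$, it is the character of a quotient of a Demazure submodule of a level \emph{zero} extremal weight module \cite{LNSSS}. It is also the character of a generalized Weyl module, given by generators and relations \cite{FKMO}.
\end{enumerate}
These results do not place the module inside a highest weight representation, as \eqref{ion} does. We show that this can be done, still at level one.

Each of the four algebras is the fixed point subalgebra of a diagram automorphism $\sigma$, of order $r$, of a simply laced affine algebra $\g^\sharp$. The short simple roots of $\g$ form a connected subdiagram $J$ of type $A$.
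\[
\begin{array}{c|cccc}
\g & B_n^{(1)} & C_n^{(1)} & F_4^{(1)} & G_2^{(1)}\\ \hline
\g^\sharp & D_{n+1}^{(1)} & A_{2n-1}^{(1)} & E_6^{(1)} & D_4^{(1)}\\
r & 2&2&2&3\\
J & A_1 & A_{n-1} & A_2 & A_1
\end{array}
\]
A long node has one preimage in the diagram of $\g^\sharp$, and the preimage of $J$ consists of $r$ copies of $J$. Choose one copy. This gives each node $i$ a lift $i^\sharp$. Write $\l=w\l_+$, with $w$ in the finite Weyl group $\W$ and $\l_+=\sum m_i\l_i$ dominant, and put
\[
\l^\sharp=w\Big(\sum_{i=1}^n m_i\l_{i^\sharp}\Big).
\]
This weight of $\mathring\g^\sharp$ restricts to $\l$. It does not depend on $w$, because the simple reflections that fix $\l_+$ also fix the sum. Let $v_\l$ be an extremal vector of weight $\l^\sharp+\L_0$ in an irreducible level one $\g^\sharp$-module $V^\sharp$, and let
\[
M_\l=U(\bb)v_\l\subset V^\sharp .
\]
Note that $\bb$ is the Borel subalgebra of $\g$, not that of $\g^\sharp$.

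\begin{state}\label{T1}
For $\g$ of type $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$ or $G_2^{(1)}$, and for every $\l\in P$,
\[
E_\l(q,\infty)=\chi(M_\l).
\]
\end{state}

If in the other types we put $\g^\sharp=\g$ and $\l^\sharp=\l$, then $M_\l=D_\l$ and the formula is \eqref{ion}. In this form the identity therefore holds for every affine Cartan matrix. For anti-dominant $\l$ the module $M_\l$ is a quotient of the local Weyl module, so by Theorem \ref{T1} and \cite{CI} the two coincide. Thus every graded local Weyl module of non-simply-laced type embeds in a simply laced Demazure module.

Our second result computes the difference between the two sides of \eqref{ion}. Let $u_\l$ be the \emph{longest} element of $\W$ with $u_\l\l_+=\l$. Let $\RR_J$ be the root system generated by $J$, and let $S=u_\l\RR_J$, with the positive roots inherited from $\mathring\g$. Write $\mu_S$ for the orthogonal projection of $\mu\in P$ to the span of $S$. For the untwisted affine algebra of $S$, take the Demazure character of level $k$ with extremal term $e^{\mu_S}$, and denote by $\psi^k_\mu$ its product with $e^{\mu-\mu_S}$. By a theorem of A.~Joseph \cite{Jo} there are unique $c_{\l\mu}\in\Z_{\geq0}[q^{-1}]$ such that
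\begin{equation}\label{typeA}
\psi^1_\l=\sum_{\mu\in\l+\Z S}c_{\l\mu}\,\psi^r_\mu .
\end{equation}
This identity involves only Demazure characters of type $A$.

\begin{state}\label{T2}
In the same four types and for every $\l\in P$, the module $M_\l$ has a filtration by level one Demazure modules of $\g$, and
\[
E_\l(q,\infty)=\sum_{\mu\in\l+\Z S}c_{\l\mu}\,\chi(D_\mu).
\]
\end{state}

For anti-dominant $\l$ this expansion follows from \cite{N} and \cite{CI}, and the idea of reducing to $J$ is Naoi's. As a nonsymmetric example, take $\l=2\varepsilon_1$ in type $C_2^{(1)}$. Then $S=\{\pm(\varepsilon_1+\varepsilon_2)\}$ and
\[
E_\l(q,\infty)=(e^{2\varepsilon_1}+q^{-1})+q^{-1}(e^{\varepsilon_1-\varepsilon_2}+e^{\varepsilon_1+\varepsilon_2})
=\chi(D_{2\varepsilon_1})+q^{-1}\chi(D_{\varepsilon_1-\varepsilon_2}).
\]
The exact range of \eqref{ion} is governed by the integer $|\l|_s=\sum_{i\in J}(\l_+,\a_i^\vee)$.

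\begin{state}\label{T3}
In the same four types, \eqref{ion} holds if $|\l|_s\leq1$. If $|\l|_s\geq2$, then $E_\l(q,\infty)$ is not the character of a Demazure module of $\g$ of any level, even up to a power of $q$.
\end{state}

The modules $M_\l$ share two further properties with Demazure modules: they have a Borel--Weil description, and they exhaust the ambient representation. Put $V=V^\sharp$ if $r=2$. In type $G_2^{(1)}$ put $V=U(\g')v_\l$, where $\g'\supset\g$ is the algebra of type $B_3^{(1)}$ fixed by the exchange of the two copies of $J$ that were not chosen. Up to a shift by $\d$, the module $V$ depends only on the class of $\l^\sharp$ modulo the root lattice of $\mathring\g^\sharp$.

\begin{state}\label{T4}
{\rm(i)} Let $\mathcal X_\l\subset\mathbb P(M_\l)$ be the closure of the orbit of $\C v_\l$ under the Borel group of $\g$. Then $H^0(\mathcal X_\l,\mathcal O(1))^*\cong M_\l$.

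{\rm(ii)} Fix the class of $\l^\sharp$. Each vector of $V$ belongs to $M_\l$ as soon as $|\l|_s$ is large enough.
\end{state}

The proofs use neither intertwiners nor the level zero theory. The main step is Proposition \ref{key}, which bounds the weights of $D_\mu$ from above, and the weights of its Lie algebra homology from below, in the same partial order. Applied to $H_1$, it determines the structure of $M_\l$. Applied to the Euler characteristic, it gives the orthogonality relations that characterize $E_\l(q,\infty)$. The homological study of Demazure modules goes back to \cite{vdK}, and it was applied to Macdonald polynomials in \cite{FKM}. The relation between the level one modules of $\g$ and the vertex operators of $\g^\sharp$ is classical \cite{GNOS}.

\section{Preliminaries}\label{S1}

In this section $\g$ is any untwisted affine algebra. If it is simply laced, all roots count as long and $J$ is empty.

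\subsection{Long and short roots}
Our general reference is \cite{Kac}. Write $\bb=\h\oplus\n$, and let $z$ be the loop variable. Long roots have square length $2$, short roots have square length $2/r$, and $a^\vee=2a/(a,a)$. The real roots are the $a=\bar a+k\d$ with $k\in\Z$ and $\bar a$ in the finite root system $\RR$. We denote by $e_a$ a corresponding root vector.

A vector $\eta=\zeta+c\d$ of level zero is regarded as the affine function $\eta(x)=(\zeta,x)+c$ on $P\otimes\mathbb R$. The affine Weyl group $W$ acts on this space by the level one action $x\mapsto w\cdot x$, and $(w\eta)(w\cdot x)=\eta(x)$. The fundamental alcove $\A$ is given by $\a_i(x)\geq0$ for $0\leq i\leq n$. The translations in $W$ form the lattice $\Q_l$ spanned by the long roots, which has the basis $\a_1^\vee,\dots,\a_n^\vee$. We say that $\nu\in P$ \emph{occurs} in an $\h$-module if it is the finite part of one of its weights.

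\begin{Lm}[compare \cite{N}]\label{roots}
Let $S$ be a $\W$-conjugate of $\RR_J$, and let $W_S\subset W$ be generated by the reflections in $S+\Z\d$.
\begin{enumerate}
\item[(i)] Every short root $\a\in\RR\setminus S$ is a sum $\gamma+\b$, with $\gamma$ a long root and $\b\in S$. Moreover $(\gamma,\a)=1$.
\item[(ii)] If $\nu\in P$ and $\nu'\in(W\cdot\nu)\cap(\nu+\Z S)$, then $\nu'\in W_S\cdot\nu$.
\end{enumerate}
\end{Lm}
\begin{proof}
We may take $S=\RR_J$. The reflections in the long roots generate a normal subgroup $\W_l$ of $\W$. It acts trivially on $P/\Q_l$, and $\W=\W_l\W_J$.

(i) Write $\a=w\b$ with $w\in\W_l$ and $\b\in S$. Then $\gamma=\a-\b$ lies in $\Q_l$. Since $\a\neq\pm\b$, we have $0<(\gamma,\gamma)<8/r\leq4$. As $\Q_l$ is the root lattice of a simply laced system, $\gamma$ is a long root. The equality $(\a-\gamma,\a-\gamma)=(\a,\a)$ gives $(\gamma,\a)=1$.

(ii) Write $\nu'=w\nu+\gamma$ with $w\in\W_J$ and $\gamma\in\Q_l$. Then $\gamma$ lies in $\Q_l\cap\Z S=\sum_{j\in J}\Z\a_j^\vee$, the lattice of translations of $W_S$.
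\end{proof}

\subsection{An order on affine functions}
Fix a dominant vector $\xi\in P\otimes\mathbb R$ orthogonal to $\RR_J$, and a point $p$ such that $0<(p,\a^\vee)<1$ for all $\a\in\RR_+$. On the $W$-stable set $X=-\W\xi+\mathbb R\d$, consider the relation $\preceq$ generated by the steps
\[
\eta\prec\eta+c\d\quad(c>0),\qquad
\eta\prec s_a\eta\quad(a\text{ a positive real root},\ (\eta,a)<0).
\]
This is Littelmann's order on level zero weights \cite{Li}, enlarged by the shifts along $\d$. Each step increases $\eta(p)$ strictly, so $\preceq$ is a partial order. Each step also increases $\eta(0)$, strictly unless it is a reflection in a root of $\RR$. Let $\pi_i\eta$ be the larger of $\eta$ and $s_i\eta$.

For $\nu\in P$ the vector $\nu-p$ is regular, and $u_\nu^{-1}(\nu-p)$ is dominant. Put
\[
\zeta_\nu=u_\nu\xi,\qquad \eta_\nu=-\zeta_\nu+(\nu,\zeta_\nu)\d,\qquad
\Phi(\nu)=\eta_\nu(p)=\max_{\zeta\in\W\xi}(\nu-p,\zeta).
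\]
The maximum is attained only at $\zeta_\nu$. Note that $\eta_\nu(\nu)=0$ and $\eta_\nu(0)=(\nu_+,\xi)$.

\begin{Lm}\label{order}
Let $\nu\in P$ and $0\leq i\leq n$.
\begin{enumerate}
\item[(i)] The map $\pi_i$ preserves $\preceq$.
\item[(ii)] If $\eta\in X$ and $\eta(\nu)\leq0$, then $\eta\preceq\eta_\nu$.
\item[(iii)] If $\nu$ lies in the convex hull of $\Sigma\subset P$, then $\eta_\nu\preceq\eta_{\nu'}$ for some $\nu'\in\Sigma$.
\item[(iv)] We have $\pi_i\eta_\nu=\pi_i\eta_{s_i\cdot\nu}$, and this equals $\eta_\nu$ if $\a_i(\nu)\leq0$.
\end{enumerate}
\end{Lm}
\begin{proof}
(i) The reflection $s_i$ takes steps to steps, except for a step $\eta\prec s_i\eta$. On the latter $\pi_i$ is constant.

(ii) Adding a multiple of $\d$, we may assume that $\eta(\nu)=0$. Finitely many elements of $X$ vanish at $\nu$, so we may also assume that $\eta=-\zeta+(\nu,\zeta)\d$ is maximal among them. Suppose that $(\zeta,\gamma)>0>(\nu-p,\gamma)$ for a long root $\gamma$. Since $(\nu,\gamma)$ is an integer, $a=\gamma-(\nu,\gamma)\d$ is a root. It is positive because $a(p)>0$. Then $s_a\eta\succ\eta$, and $s_a\eta$ vanishes at $\nu$, a contradiction. Hence $\zeta$, like $\zeta_\nu$, lies in the closed chamber of $\W_l$ that contains $\nu-p$. Since $\W\xi=\W_l\xi$, we get $\zeta=\zeta_\nu$.

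(iii) The function $\eta_\nu$ is nonpositive at some point of $\Sigma$. Apply (ii).

(iv) By (ii), $s_i\eta_{s_i\cdot\nu}\preceq\eta_\nu$. Hence $\pi_i\eta_{s_i\cdot\nu}\preceq\pi_i\eta_\nu$, and equality follows by symmetry. We have $\pi_i\eta_\nu=\eta_\nu+c\a_i$ with $c\geq0$. If $\a_i(\nu)\leq0$, this function is nonpositive at $\nu$, so it equals $\eta_\nu$ by (ii).
\end{proof}

\begin{Lm}\label{string}
If $k$ is an integer with $0\leq k<\a_i^\vee(\nu)$, then $\eta_{\nu-k\bar\a_i}\preceq\eta_\nu$.
\end{Lm}
\begin{proof}
Let $\eta=\eta_{\nu-k\bar\a_i}$ and $c=(\eta,\a_i)$, so that $\eta(\nu)=kc$. By Lemma \ref{order}(ii) we may assume that $c>0$. The element
\[
\eta'=s_i\eta+c\d=\eta+c(\d-\a_i^\vee)
\]
satisfies $\eta'(\nu)=c(k+1-\a_i^\vee(\nu))\leq0$. It therefore suffices to prove $\eta\preceq\eta'$. If $\a_i$ is long, then $\eta'=s_{\d-\a_i}\eta\succ\eta$.

Let $\a_i$ be short, so that $i\neq0$. The vector $\eta$ is orthogonal to a conjugate $S$ of $\RR_J$, and $\a_i\notin S$. Lemma \ref{roots}(i) gives a long root $\gamma_1$ with $(\eta,\gamma_1)=c$ and $(\gamma_1,\a_i)=1$. Put $\gamma_2=-s_i\gamma_1=\a_i^\vee-\gamma_1$. Then $(\eta,\gamma_2)=(r-1)c$ and $(\gamma_1,\gamma_2)=r-2$, and exactly one of $\gamma_1,\gamma_2$ is positive. Let $a_j=\d-\gamma_j$ if $\gamma_j$ is positive, and $a_j=-\gamma_j$ otherwise. These are positive long roots, and
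\[
a_1+a_2=\d-\a_i^\vee,\qquad(\eta,a_1)=-c,\qquad(\eta+ca_1,a_2)=-c.
\]
Hence $\eta\prec s_{a_1}\eta\prec s_{a_2}s_{a_1}\eta=\eta'$.
\end{proof}

\subsection{Demazure modules and their homology}
Let $V(\L)$ be the irreducible module with dominant integral highest weight $\L$, and let $V_w(\L)$ be its Demazure submodule with extremal weight $w\L$. Integrable modules are always taken in the category $\mathcal O$, so they are completely reducible. We use the Demazure character formula \cite[Chapter VIII]{Ku}: if $s_iw>w$, then
\[
\chi(V_{s_iw}(\L))=(1-e^{-\a_i})^{-1}(1-e^{-\a_i}s_i)\,\chi(V_w(\L)).
\]

\begin{Lm}\label{hom}
{\rm(i)} Let $s_iw>w$, let $\Upsilon$ be a weight of $H_*(\n,V_{s_iw}(\L))$, and put $m=(\Upsilon,\a_i^\vee)$. Then $m\neq1$. Put $\Upsilon'=\Upsilon$ if $m\leq0$, and $\Upsilon'=\Upsilon-(m-1)\a_i$ if $m\geq2$. Then $H_*(\n,V_w(\L))$ has a weight on the segment $[\Upsilon',s_i\Upsilon']$.

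{\rm(ii)} Every $\bb$-homomorphism from $V_w(\L)$ to an integrable module extends to a $\g$-homomorphism on $V(\L)$.

{\rm(iii)} Let $M'$ be a finite-dimensional $\bb$-module generated by one weight vector, and let $Z$ be a nonzero proper submodule. Then $Z$ and $H_1(\n,M'/Z)$ have a common weight.
\end{Lm}
\begin{proof}
(i) Let $\mathbf B\subset\mathbf P$ be the Borel group and the minimal parabolic group attached to $i$ \cite[Chapter VI]{Ku}, so that $\mathbf P/\mathbf B=\mathbb P^1$. We use the standard properties of induction from $\mathbf B$ to $\mathbf P$ \cite[I.4, II.5]{Ja}. Put $D=V_w(\L)$ and $D'=V_{s_iw}(\L)$. Since $D^*$ is a quotient of the $\mathbf P$-module $D'^*$, we have $R^1\Ind D^*=0$. The map $D'^*\to\Ind D^*$ is injective because $D$ generates $D'$, and so it is bijective by the character formula. By Frobenius reciprocity,
\[
\Ext^k_{\mathbf P}(D',L)=\Ext^k_{\mathbf B}(D,L)
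\]
for every finite-dimensional $\mathbf P$-module $L$.

The space $H_k(\n,D')_\Upsilon$ is dual to $\Ext^k_{\mathbf B}(D',\C_\Upsilon)$, and similarly for $D$. The complex $R\Ind\C_\Upsilon$ vanishes if $m=1$. Otherwise it is concentrated in one degree $j\in\{0,1\}$, where it is the irreducible $\mathbf P$-module $L$ with lowest weight $\Upsilon'$. Hence
\[
\Ext^k_{\mathbf B}(D',\C_\Upsilon)=\Ext^{k-j}_{\mathbf P}(D',L)=\Ext^{k-j}_{\mathbf B}(D,L).
\]
Now filter $L$ by one-dimensional $\mathbf B$-modules.

(ii) A $\mathbf B$-homomorphism between $\mathbf P$-modules is a $\mathbf P$-homomorphism. So a homomorphism on $D'$ is determined by its restriction to $D$, and by induction by the image of the highest weight vector. This image is zero or a highest weight vector of weight $\L$, and it defines the extension.

(iii) The map $H_0(\n,M')\to H_0(\n,M'/Z)$ is an isomorphism. Hence $H_1(\n,M'/Z)$ maps onto $Z/\n Z\neq0$.
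\end{proof}

\begin{Prop}\label{key}
Let $\mu,\nu\in P$.
\begin{enumerate}
\item[(i)] If $\nu$ occurs in $D_\mu$, then $\eta_\nu\preceq\eta_\mu$.
\item[(ii)] If $\nu$ occurs in $H_*(\n,D_\mu)$, then $\eta_\nu\succeq\eta_\mu$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose first that $\mu\in\A$. Then $D_\mu$ is one-dimensional and (i) is clear. By the theorem of Garland and Lepowsky \cite{GL}, the weights of $H_*(\n,D_\mu)$ are the
\[
\Upsilon_w=\mu+\L_0+\rho-w\rho,\qquad w\in W,
\]
where $(\rho,\a_i^\vee)=1$ for $0\leq i\leq n$. If $s_iw<w$, then $\Upsilon_{s_iw}=\Upsilon_w-k\a_i$ with $k=-(w\rho,\a_i^\vee)>0$, and $(\Upsilon_w,\a_i^\vee)\geq k+1$. So (ii) follows from Lemma \ref{string} by induction on the length of $w$.

If $\mu\notin\A$, choose $i$ with $\a_i(\mu)<0$ and put $\mu'=s_i\cdot\mu$. By induction on the number of walls separating $\mu$ from $p$, we may assume the result for $\mu'$. Up to a shift by $\d$, the pair $D_{\mu'}\subset D_\mu$ has the form $V_w(\L)\subset V_{s_iw}(\L)$. By Lemma \ref{order}(iv), $\pi_i\eta_{\mu'}=\eta_\mu$.

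If $\nu$ occurs in $D_\mu$, then by the character formula it lies on a segment $[\nu',s_i\cdot\nu']$ with $\nu'$ occurring in $D_{\mu'}$. Lemma \ref{order} gives $\eta_\nu\preceq\pi_i\eta_{\nu'}\preceq\pi_i\eta_{\mu'}=\eta_\mu$.

Now let $\nu$ be the finite part of a weight $\Upsilon$ of $H_*(\n,D_\mu)$, and let $\nu'$ be the finite part of the weight $\Upsilon'$ of Lemma \ref{hom}(i). Then $\a_i(\nu')\leq0$, and $\eta_{\nu'}\preceq\eta_\nu$ by Lemma \ref{string}. Some $\nu''\in[\nu',s_i\cdot\nu']$ occurs in $H_*(\n,D_{\mu'})$. Therefore
\[
\eta_{\mu'}\preceq\eta_{\nu''}\preceq\pi_i\eta_{\nu'}=\eta_{\nu'} .
\]
Applying $\pi_i$, we obtain $\eta_\mu\preceq\eta_{\nu'}\preceq\eta_\nu$.
\end{proof}

We need the following theorem of Joseph \cite[Theorems 5.22 and 5.25]{Jo}, in affine type $A$ only.

\begin{Thm}\label{joseph}
Let the Cartan matrix of $\g$ be symmetric. Let $v_0$ be a highest weight vector of $V(\L')$, and let $N=V_w(\L)\otimes v_0\subset V(\L)\otimes V(\L')$. Then $N$ has a filtration $0=N_0\subset\dots\subset N_s=N$ by $\bb$-submodules whose quotients are Demazure modules, and $s$ is the number of irreducible summands of $U(\g)N$.
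\end{Thm}

Both numbers count the $\L'$-dominant Lakshmibai--Seshadri paths of shape $\L$ with initial direction at most $w$. See \cite{LLM} for the character of $N$, and \cite{KRV} for the decomposition of the Kostant--Kumar module $U(\g)N$. For the case $A_1^{(1)}$, which is included, see also \cite[Section 4]{N} and \cite{Ka}.

\begin{Cor}\label{flag}
There is a decomposition $U(\g)N=K_1\oplus\dots\oplus K_s$ into irreducible modules such that $N_j\subset K_1\oplus\dots\oplus K_j$, and the projection to $K_j$ maps $N_j/N_{j-1}$ isomorphically onto a Demazure submodule of $K_j$.
\end{Cor}
\begin{proof}
The module $U(\g)N_j/U(\g)N_{j-1}$ is generated by an image of $N_j/N_{j-1}$. By Lemma \ref{hom}(ii) it is either zero, or irreducible with $N_j/N_{j-1}$ as a Demazure submodule. Since $U(\g)N$ has length $s$, none of these quotients is zero. Now split the filtration $U(\g)N_j$.
\end{proof}

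\section{Nonsymmetric Macdonald polynomials}

From now on $\g$ has one of the four types of Theorem \ref{T1}, and $\xi=\sum_{i\notin J}\l_i$. We fix $\l\in P$. Then $S=u_\l\RR_J$ is the set of roots orthogonal to $\zeta_\l$.

\subsection{The Cherednik operators}
For the facts recalled here see \cite[Chapters 4 and 5]{M}. Let $\R$ be the group algebra of $P$ over the field of parameters. The group $W$ acts on it at level zero. For a real root $a$, let $t_a$ be $t_s$ or $t_l$ according to its length, and put
\[
G_a=t_a^{1/2}+\frac{t_a^{1/2}-t_a^{-1/2}}{1-e^{-a}}\,(s_a-1).
\]
The generators of the affine Hecke algebra act by $T_i=G_{\a_i}s_i$. For an anti-dominant coweight $\b$, the Cherednik operator is
\begin{equation}\label{Y}
Y_\b=G_{a_1}\cdots G_{a_l}\tau_\b,\qquad \tau_\b e^\nu=q^{(\nu,\b)}e^\nu .
\end{equation}
Here $a_1,\dots,a_l$ are the positive roots whose hyperplanes are crossed, in this order, by the segment from a generic point $x\in\A$ to $x+\b$. All the $\bar a_k$ are positive.

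For $\bar a$ positive, summing a geometric progression gives
\begin{equation}\label{G}
G_ae^\nu=t_a^{\mp1/2}e^\nu+\text{a combination of terms }e^{\nu'},
\end{equation}
where each $\nu'\in\nu+\Z\bar a$ is such that $\nu'-p$ lies strictly between $\nu-p$ and $s_{\bar a}(\nu-p)$. The upper sign is taken when $(\nu-p,\bar a)>0$. Thus the $Y_\b$ are triangular with respect to the length of $\nu-p$, and the diagonal entry at $e^\nu$ is $q^{(\nu,\b)}$ times a monomial in $t_s^{\pm1/2},t_l^{\pm1/2}$. The polynomial $E_\l(q,t)$ is their unique common eigenvector of the form
\begin{equation}\label{tri}
E_\l=e^\l+\text{a combination of terms }e^\nu\text{ with }|\nu-p|<|\l-p| .
\end{equation}

Let $E^S_\l$ be the product of $e^{\l-\l_S}$ with the nonsymmetric Macdonald polynomial of the root system $S$, of weight $\l_S$ and with parameters $q,t_s$. Let $\R_<$ and $\R_\leq$ be the spans of the $e^\nu$ with $\Phi(\nu)<\Phi(\l)$ and $\Phi(\nu)\leq\Phi(\l)$ respectively. Both are finite-dimensional.

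\begin{Prop}\label{face}
The space $\R_<$ is spanned by the $E_\nu$ with $\Phi(\nu)<\Phi(\l)$. Moreover $E_\l-E_\l^S\in\R_<$, and $\eta_\nu=\eta_\l$ for every exponent $\nu$ of $E_\l^S$.
\end{Prop}
\begin{proof}
Consider a term $e^{\nu'}$ in \eqref{G}. At the points $\nu-p$ and $s_{\bar a}(\nu-p)$, the maximum that defines $\Phi$ has the same value. It is attained only at $\zeta_\nu$ and at $s_{\bar a}\zeta_\nu$ respectively. Hence $\zeta_{\nu'}=\zeta_\nu$ and $\eta_{\nu'}=\eta_\nu$ if $(\zeta_\nu,\bar a)=0$, and $\Phi(\nu')<\Phi(\nu)$ otherwise. In the second case $(\nu-p,\bar a)$ has the sign of $(\zeta_\nu,\bar a)$.

It follows that the $Y_\b$ preserve $\R_<$ and $\R_\leq$, which gives the first assertion. It also follows that $\R_\leq/\R_<$ is a direct sum of stable blocks, spanned by the sets
\[
F(\nu)=\{\nu'\in\nu+u_\nu\Z\RR_J:\ \zeta_{\nu'}=\zeta_\nu\}.
\]
The joint spectrum is simple, so the image of $E_\l$ lies in the block of $F(\l)$. On this block $G_a$ is a nonzero scalar if $\bar a\notin S$, and it acts by its defining formula if $\bar a\in S$. Project the segment in \eqref{Y} to the span of $S$. We see that $Y_\b$ acts on the block as a nonzero multiple of the Cherednik operator of $S$ attached to $\b_S$. The vectors $\b_S$ span $\mathbb RS$, so these operators separate the Macdonald polynomials of $S$. By \eqref{tri}, the image of $E_\l$ is $E_\l^S$.
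\end{proof}

\subsection{The limit $t\to\infty$}
The $E_\nu$ are pairwise orthogonal for Cherednik's scalar product. Up to normalization, the product of $f$ with $e^\nu$ is the coefficient of $e^\nu$ in $f\mathcal C$, where
\[
\mathcal C=\prod_{a>0\text{ real}}\frac{1-e^a}{1-t_a^{-1}e^a}=\sum_\nu\mathcal C_\nu e^\nu,
\qquad \mathcal C_\nu\in\Z[t_s^{-1},t_l^{-1}][[q^{-1}]].
\]
On any finite set of weights, the matrix $(\mathcal C_{\nu-\nu'})$ is unitriangular modulo $q^{-1}$ for the dominance order. It is therefore invertible over the displayed ring. In particular the coefficients of $E_\l(q,t)$ lie in this ring. The specialization $E_\l(q,\infty)$ (see \cite{OS}) is obtained by setting $t_s^{-1}=t_l^{-1}=0$. The same substitution turns $\mathcal C$ into $\mathcal C_\infty=\prod(1-e^a)$.

\begin{Cor}\label{crit}
Let $f\in\Z[q^{-1}][P]$. Suppose that $f-E^S_\l(q,\infty)\in\R_<$, and that the coefficient of $e^\nu$ in $f\mathcal C_\infty$ vanishes whenever $\Phi(\nu)<\Phi(\l)$. Then $f=E_\l(q,\infty)$.
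\end{Cor}
\begin{proof}
By Proposition \ref{face} and orthogonality, $E_\l(q,\infty)$ has both properties. They determine $f$, because the matrix above remains invertible after the specialization.
\end{proof}

\section{Folding}

We identify the weights of $\g$ with $\sigma$-fixed vectors in the weight space of $\g^\sharp$. The scalar products then agree, and restriction becomes orthogonal projection. Positive roots project to positive roots, $\W$ is the centralizer of $\sigma$ in $\W^\sharp$, and $\bb\subset\bb^\sharp$. As a $\g$-module, $V^\sharp$ is integrable of level one.

\subsection{The weights of $M_\l$}
Section \ref{S1} applies to $\g^\sharp$, with the same $\xi$ and $p$. We mark the resulting objects by $\sharp$.

\begin{Lm}\label{bound}
If $\nu$ occurs in $M_\l$ and $\eta_\nu\succeq\eta_\l$, then $\eta_\nu=\eta_\l$.
\end{Lm}
\begin{proof}
The weight $\nu$ is the projection of some $\nu'$ occurring in the Demazure module $U(\bb^\sharp)v_\l$. As an element of $X^\sharp$, the function $\eta_\nu$ vanishes at $\nu'$. By Lemma \ref{order}(ii) and Proposition \ref{key}(i),
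\[
\eta_\nu\preceq^\sharp\eta^\sharp_{\nu'}\preceq^\sharp\eta^\sharp_{\l^\sharp}.
\]
On the other hand, $\eta^\sharp_{\l^\sharp}(0)=(\l_+,\xi)=\eta_\l(0)\leq\eta_\nu(0)$. So these values are equal, and a chain of steps from $\eta_\nu$ to $\eta^\sharp_{\l^\sharp}$ uses only reflections in finite roots. Each such step changes a linear part $-w\xi$ into $-s_aw\xi$, with $s_aw>w$ in the Bruhat order of $\W^\sharp$.

Write $\zeta_\nu=u'\xi$, with $u'\in\W$ minimal in $u'\W_J$. Then $u'$ is also minimal in its coset modulo the stabilizer of $\xi$ in $\W^\sharp$. Hence $u'\leq u^\sharp_{\l^\sharp}$. Both $u^\sharp_{\l^\sharp}$ and $u_\l$ send $\l_+^\sharp$ to $\l^\sharp$, so $u'\leq u_\l$ modulo the stabilizer of $\l_+^\sharp$. Since $\sigma$ fixes $u'$ and $u_\l$, the same inequality holds modulo the stabilizer of each $\sigma^k\l_+^\sharp$.

By Deodhar's criterion \cite[Theorem 2.6.1]{BB}, a Bruhat inequality that holds modulo several standard parabolic subgroups holds modulo their intersection. Here the intersection $W'$ is generated by the preimages of the nodes $i$ with $(\l_+,\a_i)=0$. The element $u_\l$ makes all these simple roots negative, so it is the longest element of $u_\l W'$. Therefore $u'\leq u_\l$ in $\W^\sharp$, and $(p,u'\xi)\geq(p,u_\l\xi)$. This gives $\eta_\nu(p)\leq\eta_\l(p)$, which forces $\eta_\nu=\eta_\l$.
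\end{proof}

\subsection{The subalgebra of type $A$}\label{levi}
Let $\mathring\lev\subset\mathring\g$ be the simple subalgebra with root system $S$, and let $\z\subset\mathring\h$ be the annihilator of $S$. Put
\[
\lev=\mathring\lev\otimes\C[z^{\pm1}]+\h,\qquad \z_\pm=\z\otimes z^{\pm1}\C[z^{\pm1}],\qquad
N=U(\bb\cap\lev)v_\l .
\]
Up to the central summand $\z$, the algebra $\lev$ is the affine algebra of $S$. Since $\z_+$ kills $v_\l$ and commutes with $\mathring\lev\otimes\C[z^{\pm1}]$, it kills $U(\lev)v_\l$.

The preimage of $S$ is a union of mutually orthogonal root systems $S_1,\dots,S_r$, permuted cyclically by $\sigma$. We let $S_1$ correspond to the chosen copy of $J$. By the definition of $\l^\sharp$, it is orthogonal to $S_2,\dots,S_r$, and $(\l^\sharp,\b_1)=(\l,\b^\vee)$ if $\b_1\in S_1$ lifts $\b\in S$. Under the affine algebras of $S_1,\dots,S_r$, the extremal vector $v_\l$ generates a product $V_1\otimes\dots\otimes V_r$ of irreducible level one modules, on which $\lev$ acts diagonally. We have
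\[
v_\l=v_1\otimes v_0,
\]
where $v_1\in V_1$ is extremal and $v_0$ is the product of the vacuum vectors of $V_2,\dots,V_r$. For $\lev$, the vector $v_0$ is a highest weight vector of level $r-1$. So $N$ is the tensor product of a level one Demazure module with $v_0$, as in Theorem \ref{joseph}. By \eqref{ion} in type $A$,
\begin{equation}\label{chN}
\chi(N)=\psi^1_\l=E^S_\l(q,\infty).
\end{equation}

For an $\h$-module $M$, let $M^0$ be the sum of the weight spaces whose finite part $\nu$ satisfies $\eta_\l(\nu)=0$.

\begin{Lm}\label{pbw}
Let $N'\subset N$ be a $(\bb\cap\lev)$-submodule. Then $\eta_\l(\nu)\geq0$ for every $\nu$ occurring in $U(\bb)N'$, and $(U(\bb)N')^0=N'$.
\end{Lm}
\begin{proof}
Decompose $\n=\n^-\oplus\n^0\oplus\n^+$ according to the sign of $(a,\zeta_\l)$. Then $\n^0=(\n\cap\lev)\oplus\z_+$. Let $a$ be a root of $\n^+$. Then $\bar a\in u_\l\RR_+$, so each lift of $a$ has nonnegative scalar product with $\l^\sharp+\L_0$. Thus $\n^+$ kills $v_\l$. Being normalized by $\n^0$, it kills $N$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\bb)N'=U(\n^-)N'$.
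\end{proof}

\begin{Lm}\label{lift}
Let $K$ be an $\lev$-submodule of an integrable level one $\g$-module. Suppose that $\z_+K=0$, and that the weights occurring in $K$ lie in one coset of $\Z S$. Write $K=\bigoplus K_j$ with $K_j$ irreducible. Then the modules $U(\g)K_j$ are irreducible, their sum is direct, and the extremal vectors of $K_j$ are extremal in $U(\g)K_j$.
\end{Lm}
\begin{proof}
Let $h_j$ be a highest weight vector of $K_j$, of weight $\Upsilon_j$. It is killed by $\mathring\h\otimes z\C[z]$. We claim that $e_ah_j=0$ for every real root $a$ with $(\Upsilon_j,a)\geq0$.

If $\bar a\in S$, this holds because $h_j$ is extremal for $\lev$. If $a$ is long, the affine $\mathfrak{sl}_2$ attached to $\bar a$ acts at level one. By the Frenkel--Kac construction \cite{FK}, each of its irreducible level one modules is a sum of Fock spaces generated by the extremal vectors. Hence $h_j$ is a sum of extremal vectors for this subalgebra, and again $e_ah_j=0$. In the remaining case write $\bar a=\gamma+\b$ as in Lemma \ref{roots}(i). Put $a'=\gamma-(\Upsilon_j,\gamma)\d$ and $b=a-a'$. Then $(\Upsilon_j,a')=0$ and $(\Upsilon_j,b)\geq0$. By the first two cases $e_{a'}$ and $e_b$ kill $h_j$. So does their commutator, which is a nonzero multiple of $e_a$.

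Choose $w\in W$ with $w\Upsilon_j$ dominant. By the claim, a lift of $w$ takes $h_j$ to a highest weight vector. So $U(\g)K_j$ is irreducible, and $h_j$ and its $W_S$-conjugates are extremal in it.

If $U(\g)K_i\cong U(\g)K_j$, then $\Upsilon_i$ and $\Upsilon_j$ are conjugate under $W$. A level one weight is determined by its finite part and its norm, so by Lemma \ref{roots}(ii) they are conjugate under $W_S$. Both are dominant for $\lev$, hence they are equal. Thus the $h_j$ in one isotypic component are linearly independent vectors of a single extremal weight, and the sum is direct.
\end{proof}

\section{The level one realization}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{main}
Apply Theorem \ref{joseph} and Corollary \ref{flag} to $\lev$ and $N$. We obtain a filtration $N_j$ and a decomposition $U(\lev)N=K_1\oplus\dots\oplus K_s$. Let $\mu_j+\L_0+k_j\d$ be the $\h$-weight of the generator of $N_j/N_{j-1}$. By \eqref{chN},
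\[
\psi^1_\l=\sum_{j=1}^sq^{-k_j}\psi^r_{\mu_j},
\]
and this is the expansion \eqref{typeA}. Each $\mu_j$ occurs in $N$, so \eqref{chN} and Proposition \ref{face} give
\begin{equation}\label{same}
\eta_{\mu_j}=\eta_\l\qquad(1\leq j\leq s).
\end{equation}

Put $M_j=U(\bb)N_j$, so that $M_s=M_\l$. By Lemma \ref{lift}, the module $U(\g)v_\l$ is the direct sum of the irreducible modules $U(\g)K_j$. Projection to the $j$-th summand induces a map
\[
\varphi_j:M_j/M_{j-1}\longrightarrow U(\g)K_j .
\]
The source is generated by the generator of $N_j/N_{j-1}$. Its image is extremal in $K_j$, hence in $U(\g)K_j$. So the image of $\varphi_j$ is $D_{\mu_j}$, shifted by $k_j\d$.

We claim that the kernel $Z$ of $\varphi_j$ is zero. By Lemma \ref{pbw}, $(M_j/M_{j-1})^0=N_j/N_{j-1}$, and $\varphi_j$ is injective on this space by Corollary \ref{flag}. Thus $Z^0=0$. Suppose that $Z\neq0$. By Lemma \ref{hom}(iii), some $\nu$ occurs both in $Z$ and in $H_1(\n,D_{\mu_j})$. Proposition \ref{key}(ii) and \eqref{same} give $\eta_\nu\succeq\eta_\l$, and Lemma \ref{bound} gives $\eta_\nu=\eta_\l$. Then $\eta_\l(\nu)=0$, which contradicts $Z^0=0$.

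So the $M_j$ form a filtration of $M_\l$ by level one Demazure modules, and
\begin{equation}\label{chM}
\chi(M_\l)=\sum_\mu c_{\l\mu}\,\chi(D_\mu).
\end{equation}
By Proposition \ref{key} and \eqref{same},
\begin{equation}\label{both}
\eta_\nu\preceq\eta_\l\ \text{ if $\nu$ occurs in $M_\l$},\qquad
\eta_\nu\succeq\eta_\l\ \text{ if $\nu$ occurs in $H_*(\n,M_\l)$}.
\end{equation}

It remains to apply Corollary \ref{crit} to $f=\chi(M_\l)$. We have $M_\l^0=N$. If $\nu$ occurs in $M_\l$ and $\eta_\l(\nu)\neq0$, then $\eta_\nu\prec\eta_\l$, so $\Phi(\nu)<\Phi(\l)$. By \eqref{chN}, this shows that $f-E^S_\l(q,\infty)\in\R_<$. Next, the Euler characteristic of the Chevalley--Eilenberg complex is
\[
f\,\mathcal C_\infty\prod_{k\geq1}(1-q^{-k})^n=\sum_k(-1)^k\chi\big(H_k(\n,M_\l)\big).
\]
By \eqref{both}, the right side involves only exponents $\nu$ with $\Phi(\nu)\geq\Phi(\l)$. Therefore $f=E_\l(q,\infty)$. This is Theorem \ref{T1}, and with \eqref{chM} it gives Theorem \ref{T2}. \qed

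\subsection{Proof of Theorem \ref{T3}}
Since $S$ has type $A$, the integer $m=|\l|_s$ is the maximum of $(\l,\b^\vee)$ over $\b\in S$.

If $m\leq1$, then $v_1$ is conjugate to a highest weight vector of $V_1$ under the finite Weyl group of $S$, which fixes $v_0$. Hence $U(\lev)v_\l$ is irreducible, $s=1$, and $M_\l\cong D_\l$.

Let $m\geq2$. Choose $\b\in S$ with $(\l,\b^\vee)=m$, and put $b=\d-\b$. The coroot of the lift of $b$ to $S_1+\Z\d$ acts on $v_1$ by $1-m$. So $e_b^{m-1}v_\l=(e_b^{m-1}v_1)\otimes v_0$ is a nonzero vector of $M_\l$. Suppose that $\chi(M_\l)$ is, up to a power of $q$, the character of a Demazure module of level $k$ with extremal weight $\Upsilon$. In both modules the generator has the unique smallest weight in the dominance order. Hence $\Upsilon$ has finite part $\l\neq0$, so $k\geq1$, and $\Upsilon'=\Upsilon+(m-1)b$ is a weight of the Demazure module. Since $(\Upsilon,b^\vee)=rk-m$,
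\[
(\Upsilon',\Upsilon')-(\Upsilon,\Upsilon)=(m-1)(rk-1)(b,b)>0 .
\]
This is impossible, because the extremal weights of an irreducible integrable module have the largest norm \cite[Proposition 11.4]{Kac}. \qed

\subsection{Proof of Theorem \ref{T4}}
(i) Put $M'=H^0(\mathcal X_\l,\mathcal O(1))^*$. The orbit is dense, so $M'$ is generated over $\bb$ by the evaluation $v'$ at $v_\l$. It maps onto $M_\l$; let $Z$ be the kernel. A high power of any section is a polynomial in the linear forms on $M_\l$. Hence the weights of $M'$ lie in the convex hull of those of $M_\l$. By \eqref{tri} and Theorem \ref{T1}, the only weight vectors of $M'$ with finite part $\l$ are then the multiples of $v'$. In particular $\z_+v'=0$. As $\eta_\l$ is nonnegative on the convex hull, also $\n^+v'=0$. So $M'^0$ is generated by $v'$ over $\bb\cap\lev$, and its weights lie in the convex hull of those of $N$.

Suppose that $Z^0\neq0$. By Lemma \ref{hom}(iii), some $\nu$ occurs in $Z^0$ and in $H_1(\n\cap\lev,N)$. Over $\n\cap\lev$, the module $N$ is a level one Demazure module. Apply Proposition \ref{key} and Lemma \ref{order}(iii) to the simply laced system $S$, for which any dominant vector may serve as $\xi$. They show that $\nu_S$ and $\l_S$ have the same function $\eta$ for every such choice. Hence $\nu=\l$, which is impossible. So $Z^0=0$.

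If $Z\neq0$, some $\nu$ occurs in $Z$ and in $H_1(\n,M_\l)$. By \eqref{both} and Lemma \ref{order}(iii), $\eta_\nu=\eta_\l$. This contradicts $Z^0=0$.

\medskip
(ii) Any element of an irreducible affine Weyl group lies below all sufficiently long elements, because the proper parabolic subgroups are finite. Consequently:
\begin{itemize}
\item[($*$)] a given vector of $V(\L)$ belongs to all but finitely many Demazure submodules.
\end{itemize}

We first show that a given vector of $V$ lies in $U(\g)v_\l$ when $|\l|_s$ is large. This module depends only on $\l_+$, so we take $\l$ dominant. The description in Section \ref{levi} is then valid with $S=\RR_J$. It also applies to any extremal vector $v=v_1\otimes v_0\in V$ whose weight is orthogonal to $S_2,\dots,S_r$. We claim that $V_1\otimes v_0$ generates $V$ over $\g$.

Put $\mathcal V=V_1\otimes\dots\otimes V_r$. By the Frenkel--Kac construction, $U(\z_-)\mathcal V$ is a full eigenspace of $\z$ in $V^\sharp$. The root lattice of $\mathring\g^\sharp$ is $\Q_l+\sum\Z S_k$, so the translations in $W$ permute these eigenspaces transitively. Hence $V$ is generated over $\g$ by $V\cap\mathcal V$. If $r=2$, this space is $V_1\otimes V_2$. If $r=3$, it has the form $V_1\otimes L$, where $L\subset V_2\otimes V_3$ is a submodule for the diagonal affine $\mathfrak{sl}_2$. In that case apply Lemma \ref{lift} to $\g'$ and its short simple root. It shows first that $V$ is irreducible, and then, applied to $v_1\otimes L$, that $L$ is irreducible. In both cases $V\cap\mathcal V$ is generated over $\lev$ by $V_1\otimes v_0$, which proves the claim.

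Translation by an element of $\Q_l$ orthogonal to $S$ changes neither $U(\g)v_\l$ nor the $S_1$-component of the weight of $v_\l$. These elements and $S_1$ span a sublattice of finite index among the weights orthogonal to $S_2,\dots,S_r$. So we can move $v_\l$ into one of finitely many spaces $V_1\otimes v_0$. The assertion now follows from the claim and from ($*$) applied to $V_1$.

Finally, return to an arbitrary $\l$ and fix an $\h$-weight $\Upsilon$ of $V$. Only finitely many isomorphism classes of $\g$-summands of $V$ contain it. By \eqref{same}, $(\mu_j,\zeta_\l)=(\l_+,\xi)$ for all $j$, and this number tends to infinity with $|\l|_s$. By ($*$), for large $|\l|_s$ the image of each $\varphi_j$ contains the $\Upsilon$-weight space of $U(\g)K_j$. Then $M_\l$ and $U(\g)v_\l$ have the same $\Upsilon$-weight space. \qed

\end{document}
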